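\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Condition $(\Psi)$ and quasimodes in Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Nirenberg--Treves condition $(\Psi)$ is necessary for local solvability in the Gevrey class of order $\sigma$, for differential operators whose coefficients are Gevrey of any order $s<\sigma$. This follows from a semiclassical result. An operator with a Gevrey-$s$ symbol violating $(\overline\Psi)$ has localized quasimodes of accuracy $\exp(-h^{-1/\sigma})$ for every $\sigma>s$, and of accuracy $\exp(-ch^{-1/s})$ when the sign change is not flat. We show that both semiclassical statements are optimal.
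\end{abstract}

\maketitle

\section{Introduction}

Let $P=(p+hp_1)^w(x,hD)$ be a semiclassical Weyl operator on $L^2(\RR^n)$, with symbols bounded together with their derivatives. We write $\rho=(x,\xi)$, $H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$ and $\{a,b\}=H_ab$.

\begin{defi}
The symbol $p$ \emph{violates $(\overline\Psi)$ along} an embedded arc $\Gamma:[t_1,t_2]\to\RR^{2n}$ if the following holds for some smooth $e_0$ not vanishing near $\Gamma$. With $e_0p=a+ib$, the arc is an integral curve of $H_a$ in $\{a=0\}$, and
\[
b(\Gamma(t_1))>0>b(\Gamma(t_2)).
\]
The violation is \emph{non-flat} if $b|_{\{a=0\}}$ does not vanish to infinite order at any point of $\Gamma$.
\end{defi}

For example, H\"ormander's bracket condition $p(\rho)=0$, $\{\Re p,\Im p\}(\rho)<0$ gives a non-flat violation. A differential operator $L$ with principal symbol $\ell$ fails condition $(\Psi)$ when $\bar\ell$ violates $(\overline\Psi)$ along an arc in $\xi\ne0$. For differential operators, $(\Psi)$ is equivalent to condition $(P)$.

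Nirenberg and Treves \cite{NT} conjectured that $(\Psi)$ characterizes local solvability for operators of principal type. In the smooth category, necessity is the theorem of Moyer and H\"ormander \cite[Theorem 26.4.7]{Ho}. Sufficiency is due to Beals and Fefferman \cite{BF} for differential operators and to Dencker \cite{De} in general.

Necessity is proved by constructing approximate solutions, and these also explain the large resolvents of non-self-adjoint operators \cite{Da,Zw1}. Under the bracket condition, Dencker, Sj\"ostrand and Zworski \cite{DSZ} obtained unit vectors $u_h$ with
\begin{equation}\label{known}
\|Pu_h\|=\OO(h^\infty)\quad(\text{smooth symbols}),\qquad \|Pu_h\|=\OO(e^{-c/h})\quad(\text{analytic symbols}).
\end{equation}
Pravda-Starov \cite{PS} obtained quasimodes of arbitrary polynomial accuracy for all violations of $(\overline\Psi)$.

The Gevrey classes lie between the two cases in \eqref{known}. For $s>1$, let $\GG^s_b(\RR^d)$ consist of the functions with $|\partial^\alpha a|\le C^{1+|\alpha|}|\alpha|!^s$ for some $C$. A family is \emph{bounded} in $\GG^s_b$ if one $C$ serves for all its members. The local and the compactly supported classes are denoted by $\GG^s$ and $\GG^s_c$. An operator $L$ is \emph{$\sigma$-solvable} in an open set $\Omega$ if, for every $w\in\GG^\sigma_c(\Omega)$, the equation $Lu=w$ has an ultradistribution solution $u\in\GG^\sigma_c(\Omega)'$. This is weaker than smooth solvability, so the Moyer--H\"ormander theorem does not apply to it. Two questions arise.
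\begin{itemize}
\item[(a)] What replaces \eqref{known} for symbols in $\GG^s_b$?
\item[(b)] Is $(\Psi)$ still necessary for $\sigma$-solvability when the coefficients are only Gevrey?
\end{itemize}

Gevrey non-solvability has been studied mostly for analytic coefficients; see \cite{Ro,Co,MN}. To our knowledge, (b) has not been answered for general Gevrey coefficients, whose sign changes can be of infinite order.

Our answer to (a) is as follows. Given compact neighborhoods $K_1,K_2\subset\RR^n$ of the $x$- and $\xi$-projections of $\Gamma$, put
\[
\EE(u)=\|Pu\|+\|1_{\RR^n\setminus K_1}(x)u\|+\|1_{\RR^n\setminus K_2}(hD)u\|.
\]

\begin{thm}\label{main}
Let $s>1$, let $p\in\GG^s_b(\RR^{2n})$, and let $p_1(\cdot\,;h)$ be bounded in $\GG^s_b(\RR^{2n})$. Assume that $p$ violates $(\overline\Psi)$ along $\Gamma$.
\begin{enumerate}
\item[(i)] For every $\sigma>s$ and all small $h$, there is a unit vector $u_h$ with $\EE(u_h)\le\exp(-h^{-1/\sigma})$.
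\item[(ii)] If the violation is non-flat, one can achieve $\EE(u_h)\le\exp(-ch^{-1/s})$ for some $c>0$.
\end{enumerate}
\end{thm}

In particular, under the bracket condition $\|P^{-1}\|\ge\exp(ch^{-1/s})$ whenever $P$ is invertible. Neither part of the theorem can be improved.

\begin{thm}\label{sharp}
Let $s>1$.
\begin{enumerate}
\item[(i)] Let $p\in\GG^s_b(\RR^{2n})$ with $p-1\in\mathcal S$. There are an $h$-independent $\tilde p\in\GG_b^s$, as close to $p$ as desired in any given $C^N$ norm, and a sequence $h_j\to0$, such that $\|(\tilde p^{\,w})^{-1}\|\le2\exp(2h^{-1/s})$ for $h=h_j$.
\item[(ii)] For $n=2$, there are $p,p_1,\Gamma,K_1,K_2$ as in Theorem \ref{main} and a sequence $h_j\to0$ with the following property. For every $c>0$ and all large $j$, every unit vector satisfies $\EE(u)>\exp(-ch^{-1/s})$ at $h=h_j$.
\end{enumerate}
\end{thm}

The bracket condition survives small perturbations, so part (i) shows that the exponent $1/s$ is optimal. Part (ii) shows that flat sign changes can destroy the endpoint. Our answer to (b) is the next result.

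\begin{thm}\label{solv}
Let $L$ be a differential operator with coefficients in $\GG^s(\Omega)$, $s>1$, which fails $(\Psi)$ over $\Omega$. Then $L$ is not $\sigma$-solvable in $\Omega$ for any $\sigma>s$. If the violation is non-flat, then $L$ is not $s$-solvable in $\Omega$ either.
\end{thm}

By \cite{BF}, condition $(P)$ near a point gives distribution solutions near that point for all smooth data, provided that $d_\xi\ell\neq0$ wherever $\ell=0$ and $\xi\ne0$. We therefore obtain the Gevrey form of the Nirenberg--Treves theorem.

\begin{corr}
Let $L$ be of principal type in this sense, with $\GG^s$ coefficients, and let $\sigma>s$. Then $L$ is $\sigma$-solvable in some neighborhood of $x_0$ if and only if $(P)$ holds over some neighborhood of $x_0$.
\end{corr}

\begin{rem}
We do not decide $s$-solvability for differential operators with $\GG^s$ coefficients all of whose violations are flat. The example in Theorem \ref{sharp}(ii) is semiclassical and has an $h$-dependent lower order term.
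\end{rem}

The proofs of the earlier results use WKB states with complex phase. For a Gevrey symbol, an almost holomorphic phase leaves an error of size $\exp(-c|x|^2/h-c|x|^{-1/(s-1)})$, which points to the weaker exponent $1/(2s-1)$. We do not solve an eikonal equation. Instead we conjugate $P$ by $e^{\lambda\phi^w}$, with $\lambda$ close to $h^{-1/s}$. We choose $\phi$ so that the conjugated operator is solvable on a sublevel set of $\phi$ and has a crude quasimode deep inside that set. A duality argument, as in H\"ormander's $L^2$ method, then corrects the quasimode. For a flat sign change the weight depends on $h$: it cancels the imaginary part of the symbol and puts a simple sign change in its place. The region where this is possible is found by Lemma \ref{select}, a quantitative substitute for the minimal bicharacteristics of \cite[Section 26.4]{Ho}.

Section \ref{weights} treats the conjugation and the duality argument. Section \ref{construct} constructs the weights and proves Theorem \ref{main}. Theorems \ref{solv} and \ref{sharp} are proved in Sections \ref{nonsolv} and \ref{optimal}.

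Weights of this strength are familiar in Gevrey microlocal analysis \cite{Rou,HLSZ,GJ}. Xiong \cite{Xi} used them to prove the upper bound $\exp(\OO(h^{-1/s}))$ for the resolvent near the boundary of the pseudospectrum. The Gevrey WKB method for real principal type is developed in \cite{LM}.

\section{Exponential weights for Gevrey operators}\label{weights}

\subsection{Conjugation}
For $A=a^w$, write $\partial^\alpha A=(\partial^\alpha a)^w$. Let $R\ge7$. We say that $A$ is \emph{$R$-regular} if $\|\partial^\alpha A\|\le R^{1+|\alpha|}|\alpha|!^s$ for all $\alpha$. By the Calder\'on--Vaillancourt theorem, $P$ is $R$-regular for a fixed $R$.

A real symbol $\phi=\int e^{iZ\cdot\rho}d\mu(Z)$, with $\mu$ a finite measure, is an \emph{$R$-weight} if
\[
\|\phi^w\|\le7,\qquad\int|Z|_1^{j+1}d|\mu|(Z)\le R^{j+1}j!^s\quad(j\ge0).
\]
In that case $\phi^w$ is $R$-regular. Consider a fixed function of $\rho$, of $x$, or of $\xi$ which takes values in $[0,6]$ and differs from a constant by an element of $\GG^s_c$. It is an $R$-weight for a fixed $R$ and small $h$.

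The next lemma follows the usual Gevrey pattern of an inductive bound followed by truncation, as for instance in \cite{XX}.

\begin{lem}\label{conj}
There is $c_s>0$ with the following property. Let $\phi$ be an $R$-weight, let $\Phi=\phi^w$, and let $A$ be $R$-regular. If $1\le k_0\le\lambda\le c_s(hR^2)^{-1/s}$ and $0\le\theta\le1$, then
\[
\Big\|e^{\theta\lambda\Phi}Ae^{-\theta\lambda\Phi}-\sum_{k<k_0}\frac{(\theta\lambda)^k}{k!}\ad_\Phi^kA\Big\|\le C_{k_0}R(h\lambda R^2)^{k_0}+Re^{-\lambda}.
\]
\end{lem}

\begin{proof}
Put $a_N(A)=\max_{|\alpha|=N}\|\partial^\alpha A\|$. The operator $E_Z=(e^{iZ\cdot\rho})^w$ is unitary, and conjugation by it translates Weyl symbols by a vector of $\ell^1$ length $h|Z|_1$. Hence $\|[E_Z,A]\|\le h|Z|_1a_1(A)$, and the Leibniz rule gives
\[
a_N([\Phi,A])\le h\sum_{j=0}^N\binom NjR^{j+1}j!^s\,a_{N-j+1}(A).
\]
Since $\binom Njj!^s(N+k+1-j)!^s\le(N+k+1)!^s$ and $\sum_j2^{-j}\le2$, induction on $k$ yields
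\[
a_N(\ad_\Phi^kA)\le R(4hR^2)^k(2R)^N(N+k)!^s.
\]
Thus the $k$th term of the series has norm at most $T_k=R(4h\lambda R^2)^kk!^{s-1}$. Let $k_1=\lceil15\lambda\rceil$. If $c_s$ is small, then $T_k/T_{k-1}\le1/e$ for $k\le k_1$. So the terms with $k_0\le k<k_1$ contribute at most $2T_{k_0}$. Taylor's formula in $\theta$ bounds the remainder of order $k_1$ by $e^{14\lambda}T_{k_1}\le Re^{-\lambda}$.
\end{proof}

\subsection{Symbols with small losses}
Let $\eps\ge0$ be small. In an exponent $C\eps$, the constant $C$ is always independent of $\eps$. Other constants may depend on $\eps$. We call a symbol \emph{tame} if
\[
|\partial^\alpha a|\le C_\alpha h^{-C\eps(1+|\alpha|)}\quad\text{for all }\alpha.
\]
For tame symbols we use the following standard facts \cite{Zw2}, the last of which is the Fefferman--Phong inequality \cite[Theorem 18.6.8]{Ho}:
\begin{gather*}
a^wb^w=\big(ab+\tfrac h{2i}\{a,b\}\big)^w+\OO(h^{2-C\eps}),\qquad\|a^w\|\le\sup|a|+o(1),\\
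a\ge0\ \Longrightarrow\ a^w\ge-\OO(h^{2-C\eps}).
\end{gather*}

Let $V$ be a fixed compact set whose projections lie in the interiors of $K_1$ and $K_2$. Let $0\le\phi\le6$, with $\phi=6$ outside $V$. We work in one of two regimes.
\begin{itemize}
\item[(I)] $\eps=0$, $\phi$ is a fixed $\GG^s$ function, and $\lambda=c_0h^{-1/s}$ with $c_0$ small. We put $\Phi=\phi^w$.
\item[(II)] $\lambda=h^{-1/\sigma}$ with $\sigma>s$, the number $\eps>0$ is sufficiently small, and $\phi$ is tame.
\end{itemize}
In regime (II), cut off the Fourier transform of $\phi$ by a smooth even cutoff at $|Z|\sim h^{-C\eps}$, with $C$ large. This changes $\phi$ by $\OO(h^\infty)$ in $C_b^\infty$ and produces an $R$-weight with $R=h^{-C'\eps}$. We let $\Phi$ be its quantization.

Lemma \ref{conj} applies in both regimes. Put $\delta=h\lambda$ and fix $k_0\ge2$ such that $\delta^{k_0}\le h$ for small $h$. The lemma and the symbolic calculus give
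\begin{equation}\label{plambda}
P_\lambda:=e^{\lambda\Phi}Pe^{-\lambda\Phi}=p_\lambda^w+\OO(h^{1-C\eps}),\qquad p_\lambda=\sum_{k<k_0}\frac{(-i\delta)^k}{k!}H_\phi^kp.
\end{equation}

\subsection{From polynomial to exponential accuracy}

\begin{prop}\label{upgrade}
Let $h^{1-c_1}\le\nu\le h^{1/2}$, where $c_1>0$ is independent of $\eps$. Assume the following.
\begin{enumerate}
\item[(A)] On $\{\phi<5\}$ we have $p_\lambda=eq$, with $e,q$ tame and $|e|\ge c>0$. On the same set there is a real tame $m$ such that
\[
-m\Im q+\tfrac h2H_{\Re q}m\ge c\,(h+\nu^2h^{-1}m^2).
\]
\item[(B)] There are unit vectors $v_0$ with $\|p_\lambda^wv_0\|=o(\nu)$ and $\langle\phi^wv_0,v_0\rangle\le1$.
\end{enumerate}
Then for small $h$ there is a unit vector $u$ with $\EE(u)\le e^{-\lambda}$.
\end{prop}

\begin{proof}
\textbf{Step 1: an estimate for the adjoint.} We use the multiplier method. Let $0\le\chi\le1$ be a smooth function of $\phi$, equal to $1$ for $\phi\le4$ and to $0$ for $\phi\ge9/2$, and put $X=\chi^w$. Multiply $q$ and $m$ by a smooth function of $\phi$ which is supported in $\phi<5$ and equals $1$ near $\supp\chi$. Let $Q$ and $\mathcal M$ be the quantizations of the products. Up to $\OO(h^{2-C\eps})$, the self-adjoint operator
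\[
X\big(\Im(\mathcal MQ^*)-ch-c\nu^2h^{-1}\mathcal M^2\big)X
\]
has as its symbol $\chi^2$ times the difference of the two sides in (A). The Fefferman--Phong inequality therefore gives
\[
ch\|Xw\|^2+c\nu^2h^{-1}\|\mathcal MXw\|^2\le\|Q^*Xw\|\,\|\mathcal MXw\|+\OO(h^{2-C\eps})\|w\|^2.
\]
Hence $\|Xw\|\le C\nu^{-1}\|Q^*Xw\|+o(1)\|w\|$. Since $Q^*X=(\chi/\bar e)^wP_\lambda^*+\OO(h^{1-C\eps})$, we get
\[
\|Xw\|\le C\nu^{-1}\|P_\lambda^*w\|+o(1)\|w\|.
\]
Let $\Pi=1_{[3,\infty)}(\Phi)$. As $\phi+4\chi^2\ge4$, we have
\[
(4-o(1))\|w\|^2\le\langle\Phi w,w\rangle+4\|Xw\|^2\le3\|w\|^2+7\|\Pi w\|^2+4\|Xw\|^2.
\]
Together these inequalities give
\begin{equation}\label{adj}
\|w\|\le C\big(\nu^{-1}\|P_\lambda^*w\|+\|\Pi w\|\big),\qquad w\in L^2.
\end{equation}

\textbf{Step 2: correction of $v_0$.} By \eqref{adj}, the map $(v_1,v_2)\mapsto\nu^{-1}P_\lambda v_1+\Pi v_2$ has a uniformly bounded right inverse. Apply it to $\nu^{-1}P_\lambda v_0$, which is $o(1)$ by (B) and \eqref{plambda}. We obtain $v_1,v_2=o(1)$ such that $v=v_0-v_1$ satisfies $P_\lambda v=\nu\Pi v_2$. Set $u=e^{-\lambda\Phi}v$. Then
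\[
\|Pu\|=\nu\|e^{-\lambda\Phi}\Pi v_2\|=o(e^{-3\lambda}).
\]
Moreover $\Phi\ge-o(1)$ and $\langle\Phi v,v\rangle\le1+o(1)$. So $\|1_{(-\infty,2]}(\Phi)v\|^2\ge\frac12-o(1)$, and therefore $\|u\|\ge\frac12e^{-2\lambda}$.

\textbf{Step 3: localization.} Choose $\psi\in\GG^s_b(\RR^n)$ with $0\le\psi\le4$, equal to $0$ on the $x$-projection of $V$ and to $4$ outside $K_1$. Then $\psi(x)\le\phi$. Let $T(\theta)=e^{\theta\lambda\psi}e^{-\theta\lambda\Phi}$. By Lemma \ref{conj} with the weight $\psi$,
\[
T'=\lambda\big(\psi-e^{\theta\lambda\psi}\Phi e^{-\theta\lambda\psi}\big)T=\lambda(\psi-\Phi+o(1))T.
\]
Since $\psi-\Phi\le o(1)$, we get $\|T(1)\|\le e^{o(\lambda)}$. Thus $\|1_{\RR^n\setminus K_1}u\|\le e^{-4\lambda+o(\lambda)}$. The same argument applies to $hD$ and $K_2$. Normalizing $u$ finishes the proof.
\end{proof}

\section{Construction of the weights and proof of Theorem \ref{main}}\label{construct}

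\subsection{Coordinates and wave packets}
A violation, and its non-flatness, persist when $e_0$ is slightly perturbed in $C^N$ for large $N$ and $\Gamma$ is moved slightly. So we may take $e_0$ to be a polynomial.

The class $\GG^s$ is stable under composition, the inverse function theorem, and flows of vector fields \cite{Ko}. The usual proof of Darboux's theorem, followed by transport along $H_a$, thus gives $\GG^s$ symplectic coordinates $(t,\tau,y)$ on a thin box $V$ around $\Gamma$. Here $y=(x',\xi')\in\RR^{2n-2}$, and
\[
\tau=a,\qquad H_\tau=\partial_t,\qquad\Gamma=\{t_1\le t\le t_2,\ \tau=0,\ y=0\}.
\]
Write $b=-f(t,y)+g\tau$, so that $f(t_1,0)<0<f(t_2,0)$. With $e_1=(1+ig)/e_0$, we have
\begin{equation}\label{q0}
p=e_1q_0,\qquad q_0=\tau-gF-iF,\qquad F=\frac f{1+g^2}.
\end{equation}

A symplectic embedding of a convex box is isotopic to the inclusion through symplectic embeddings. After shrinking the box, it therefore extends to a compactly supported Hamiltonian diffeomorphism. By Egorov's theorem \cite[Chapter 11]{Zw2}, a unitary operator implements this change of variables on tame symbols, with errors $\OO(h^{1-C\eps})$. Hence we may check (B) in any such coordinates.

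We shall use unit vectors $v$ satisfying $\|((\rho-\rho_1)^\alpha)^wv\|\le C_\alpha\omega^{|\alpha|}$ for all $\alpha$. Here $h^{1/2}\le\omega\le h^{c}$, with $c>0$ independent of $\eps$. For these, Taylor's formula and the symbolic calculus give
\begin{equation}\label{packet}
\|r^wv\|=\OO(h^{-C\eps(N+1)}\omega^N)\quad\text{if $r$ is tame and vanishes to order $N$ at }\rho_1.
\end{equation}
In particular, up to $\OO(h^\infty)$, only the germ of a symbol at $\rho_1$ matters.

\subsection{Sign changes of finite order}
Call a segment $[t',t'']\times\{y\}$ in the box \emph{rising} if $f(t',y)<0<f(t'',y)$. Call a point \emph{flat} if $f$ and all its derivatives vanish there. Arguments like the following one appear in \cite[Section 26.4]{Ho}.

\begin{lem}\label{finite}
Suppose that some rising segment contains no flat point. Then near some zero of $f$ we have $f=(t-t_0(y))^kf_1$, with $k$ odd, $f_1>0$ and $t_0\in\GG^s$.
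\end{lem}

\begin{proof}
All nearby segments are also rising and contain no flat point. Consider a non-flat point at which $f$ and all its $t$-derivatives vanish. Choose $\alpha$ of minimal length such that $\partial_t^j\partial_y^\alpha f\ne0$ there for some $j$. Write $\partial_y^\alpha=\partial_{y_i}\partial_y^{\alpha'}$ and $G=\partial_t^j\partial_y^{\alpha'}f$. At this point $G=\partial_tG=0$ and $dG\neq0$. So it is a critical point of the projection of the hypersurface $\{G=0,\ dG\ne0\}$ to the $y$-space. There are countably many such $G$. By Sard's theorem, on almost every nearby segment all zeros of $f(\cdot,y)$ have finite order. At one of these zeros $f$ changes sign from $-$ to $+$.

Among all zeros of finite order in $t$ with this sign change, choose one of minimal order $k$. Then $k$ is odd and $\partial_t^kf>0$ nearby. For nearby $y$, the function $f(\cdot,y)$ has at most $k$ nearby zeros, counted with multiplicity. It still changes sign from $-$ to $+$ at one of them, and by minimality that zero has order $k$. It is therefore the solution $t_0(y)$ of $\partial_t^{k-1}f=0$.
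\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(ii)]
We use only the conclusion of Lemma \ref{finite}. The Hamilton flow of $\tau t_0(y)$ provides new $\GG^s$ symplectic coordinates, in which $t-t_0(y)$ becomes $t$ and $\tau$ is unchanged. Center them at the point given by the lemma. On a small box we then have
\[
p=e_1(\tau+\beta t^k),\qquad\Im\beta\le-c<0.
\]
Work in regime (I) with $\phi=6-6\chi_1(t,\tau)\chi_2(y)$. Here $0\le\chi_j\le1$ are $\GG^s_c$ cutoffs with small supports, equal to $1$ near $0$.

Near $\{t=\tau=0\}$ we have $H_\phi t=H_\phi\tau=0$. By \eqref{plambda}, in that region $p_\lambda=A_\lambda\tau+B_\lambda t^k$, where $A_\lambda$ and $B_\lambda$ are obtained by applying the sum in \eqref{plambda} to $e_1$ and $e_1\beta$. On the whole box put
\[
\beta_\lambda=B_\lambda/A_\lambda=\beta+\OO(\delta),\qquad q=\tau+\beta_\lambda t^k.
\]
Away from $\{t=\tau=0\}$, both $p_\lambda$ and $q$ are elliptic. Hence $p_\lambda=eq$ on the box, with $e=e_1+\OO(\delta)$ in $C^\infty$.

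Take $m=t$ and $\nu=h^{k/(k+1)}$. If the box is small, then
\[
-t\Im q+\tfrac h2H_{\Re q}t=-t^{k+1}\Im\beta_\lambda+\tfrac h2\big(1+\OO(t^k)\big)\ge c(t^{k+1}+h).
\]
Since $h^{(k-1)/(k+1)}t^2\le t^{k+1}+h$, this gives (A).

For (B), let $\beta_0=\beta_\lambda(0)$, and let $v_0$ be the normalization of
\[
\exp\Big(-\frac{i\beta_0t^{k+1}}{(k+1)h}-\frac{|x'|^2}{2h}\Big).
\]
It is annihilated by $hD_t+\beta_0t^k$, and \eqref{packet} holds with $\rho_1=0$ and $\omega=h^{1/(k+1)}$. The symbol $(\beta_\lambda-\beta_0)t^k$ vanishes to order $k+1$ at $0$. So $\|p_\lambda^wv_0\|=\OO(h)=o(\nu)$. Also $\langle\phi^wv_0,v_0\rangle=o(1)$. Proposition \ref{upgrade} now applies.
\end{proof}

\subsection{Flat sign changes}
If some rising segment has no flat point, the preceding proof already gives (i). So assume from now on that \emph{every rising segment contains a flat point}. Fix a closed cube $Y_0$ about $y=0$ on which $f(t_1,\cdot)<0<f(t_2,\cdot)$. All cubes are closed and parallel to the axes.

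We look for a tube in which $f$ passes from $-M$ to $M$ without ever being much larger than $M$.

\begin{lem}\label{select}
Fix $\eps>0$. For every small $M>0$, there are $\varrho\in[M^{2\eps},M^\eps]$, an interval $I=[t_-,t_+]\subset[t_1,t_2]$ and a cube $Y\subset Y_0$ of side $\varrho$ such that
\begin{gather*}
|\partial^\alpha f|\le C_\alpha M\varrho^{-|\alpha|}\ \text{ on }I\times Y,\\
f\le-M\ \text{ on }[t_-,t_-+\varrho]\times Y,\qquad f\ge M\ \text{ on }[t_+-\varrho,t_+]\times Y.
\end{gather*}
\end{lem}

\begin{proof}
On a cube $Q$ of side $\varrho\le M^\eps$, compare $f$ with a Taylor polynomial of degree larger than $|\alpha|+1/\eps$. Equivalence of norms on polynomials gives
\begin{equation}\label{markov}
\sup_Q|\partial^\alpha f|\le C_\alpha\varrho^{-|\alpha|}\big(\sup_Q|f|+M\big).
\end{equation}
Call a cube \emph{positive} if $f\ge M$ on it, and \emph{negative} if $f\le-M$ on it. By \eqref{markov} with $|\alpha|=1$, there is $\kappa=\kappa(\eps)\in(0,1)$ such that
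\begin{equation}\label{fat}
\sup_Q|f|\ge2M\ \Longrightarrow\ Q\text{ contains a positive or a negative cube of side }\kappa\varrho.
\end{equation}

\textbf{Step 1: a nearly shortest transition.} A \emph{transition of size $\varrho$} consists of a negative cube $I'\times Y'$ and a positive cube $I''\times Y'$ in $[t_1,t_2]\times Y_0$, both of side $\varrho$, with $I'$ before $I''$. Its length is that of the convex hull of $I'\cup I''$. Put $\varrho_j=\kappa^jM^\eps$. For small $M$, transitions of size $\varrho_j$ exist. Their minimal length $l_j$ is non-increasing in $j$.

Each transition contains a rising segment, and hence a flat point. So $M\le C_Nl_j^N$ for every $N$. In particular $l_j/\varrho_j\to\infty$ as $M\to0$, uniformly in $j$.

The number of $j$ with $\varrho_j\ge M^{2\eps}$ is comparable to $\log(1/M)$. If $l_{j+2}\le\frac34l_j$ held throughout this range, the last $l_j$ would be bounded by a fixed positive power of $M$, which is impossible. Thus there is $j$ with
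\[
\varrho_{j+2}\ge M^{2\eps},\qquad l_{j+2}>\tfrac34l_j.
\]
Take a shortest transition of size $\varrho_j$. Let $Y'$ be its base, $[t',t'']$ its hull, and $\bar t$ the midpoint of the hull.

Consider a positive cube of side $\varrho_{j+1}$ or $\varrho_{j+2}$ in $[t',t'']\times Y'$. After shrinking, it forms a transition of size $\varrho_{j+2}$ with the initial negative cube. Its right end therefore exceeds $t'+\frac34l_j$, so it lies in $\{t>\bar t+\varrho_j\}$. Likewise, negative cubes of these sizes lie in $\{t<\bar t-\varrho_j\}$. By \eqref{fat},
\[
|f|<2M\quad\text{on }[\bar t-\varrho_j,\bar t+\varrho_j]\times Y'.
\]

\textbf{Step 2: moving outwards from the middle.} Let $\tilde t\ge t'$ be minimal such that $|f|\le2M$ on $[\tilde t,\bar t]\times Y'$. Either the cube $[\tilde t,\tilde t+\varrho_j]\times Y'$ is the initial negative cube, or the supremum of $|f|$ on it equals $2M$. In both cases it contains a positive or negative cube $I_-\times Y''$ of side $\varrho_{j+1}$. By Step 1, this cube is negative.

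Next let $\hat t\le t''$ be maximal such that $|f|\le2M$ on $[\bar t,\hat t]\times Y''$. In the same way, $[\hat t-\varrho_{j+1},\hat t]\times Y''$ contains a positive cube $I_+\times Y$ of side $\varrho=\varrho_{j+2}$. Let $I$ be the hull of $I_-\cup I_+$. Then $|f|\le2M$ on $I\times Y$, and \eqref{markov} gives the bounds on the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(i)]
We work in regime (II), so $\delta=h^{1-1/\sigma}$. Apply Lemma \ref{select} with $M$ defined by $M^{1+3\eps}=\delta$. Let $y_0$ be the center of $Y$, and put $z=(\tau,y-y_0)$. On $I\times\{|z|\le\varrho/2\}$, the function $F/\delta$ from \eqref{q0} is tame.

\textbf{Step 1: the weight.} Let $t_*$ minimize a primitive of $F(\cdot,0)$ on $I$. It lies at distance at least $\varrho$ from $t_\pm$. Put
\[
W(t,z)=\delta^{-1}\int_{t_*}^tF(t',z)\,dt'.
\]
Then $W$ is tame, $W(t,0)\ge0$, and $W(t_\pm,0)\ge cM\varrho/\delta\ge cM^{-\eps}\to\infty$. Choose $r=h^{C\eps}$ with $C$ so large that $3r<\varrho/2$ and
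\[
W(t,z)-W(t,0)=o(1)\quad\text{on }\mathcal R=I\times\{|z|\le3r\}.
\]
Fix $c_2>0$ with $c_2(t_2-t_1)^2\le1/2$, and define
\[
\phi_0=W+\tfrac12-\tfrac{c_2}2(t-t_*)^2+|z|^2/r^2.
\]
We have $\phi_0\ge0$ on $\mathcal R$ and $\phi_0\ge8$ on its boundary. Let $\Theta$ be smooth and non-decreasing, with $\Theta(x)=x$ for $x\le5$ and $\Theta(x)=6$ for $x\ge7$. Set $\phi=\Theta(\phi_0)$ on $\mathcal R$ and $\phi=6$ elsewhere. This function is tame.

\textbf{Step 2: verification of (A).} On $\{\phi<5\}$ we have $\delta\partial_t\phi=F-c_2\delta(t-t_*)$. Also $H_\phi q_0+\partial_t\phi$ is $\delta$ times a tame symbol. Thus \eqref{plambda} and \eqref{q0} give $p_\lambda=eq$, where $e=e_1-i\delta H_\phi e_1$ and
\begin{equation}\label{qflat}
q=\tau-gF-ic_2\delta(t-t_*)+\delta^2q_2,\qquad q_2\text{ tame}.
\end{equation}
Take $m=-\delta^{-1}\Im q$ and $\nu=(h\delta)^{1/2}=h^{1-1/(2\sigma)}$. Then $m$ is tame, $-m\Im q=\delta m^2$, and $H_{\Re q}m=c_2+\OO(\delta h^{-C\eps})$. This is (A).

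\textbf{Step 3: verification of (B).} For $y=y_0$, the equation $q=0$ reads
\[
t=t_*+c_2^{-1}\delta\Im q_2,\qquad\tau=gF-\delta^2\Re q_2.
\]
The right-hand side is a contraction of the disc of radius $\delta^{1/2}$ about $(t_*,0)$. So $q$ has a zero $\rho_1$ there, and $\phi(\rho_1)=\frac12+o(1)$.

Let $\zeta=-\partial_tq(\rho_1)/\partial_\tau q(\rho_1)$. By \eqref{qflat}, $|\zeta|=o(1)$ and $\Im\zeta=c_2\delta(1+o(1))$. Let $v_0$ be the normalized Gaussian $\exp(i\zeta t^2/2h-|x'|^2/2h)$, translated in phase space to $\rho_1$. It satisfies \eqref{packet} with $\omega=(h/\delta)^{1/2}=h^{1/(2\sigma)}$.

Now expand $q$ at $\rho_1$, using that $(q-\tau)/\delta$ is tame. The linear terms in $(t,\tau)$ annihilate $v_0$. The linear terms in $y$ contribute $\OO(\delta h^{1/2-C\eps})$. By \eqref{packet}, the quadratic remainder contributes $\OO(\delta\omega^2h^{-C\eps})=\OO(h^{1-C\eps})$. Hence
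\[
\|p_\lambda^wv_0\|=\OO\big(h^{-C\eps}(\delta h^{1/2}+h)\big)=o(\nu)
\]
when $\eps$ is small. Also $\langle\phi^wv_0,v_0\rangle=\frac12+o(1)$. Proposition \ref{upgrade} completes the proof.
\end{proof}

\section{Non-solvability: proof of Theorem \ref{solv}}\label{nonsolv}

Let $L$ have order $d$, and let $\bar\ell$ violate $(\overline\Psi)$ along $\Gamma$. Take $K_1\subset\Omega$. Choose $\chi,\chi_1\in\GG^s_c(\Omega)$ and $\psi\in\GG^s_c(\RR^n)$, with $\chi=1$ near $K_1$, $\chi_1=1$ near $\supp\chi$, and $\psi=1$ near $K_2$. Set
\[
P=h^d\chi_1L^*\psi(hD).
\]
Its Weyl symbol is $\chi_1\psi\bar\ell+hp_1$, with $p_1$ bounded in $\GG^s_b$. Indeed, the change of quantization commutes with derivatives, and its remainder is controlled by a fixed number of them.

Let $\sigma>s$, or $\sigma=s$ in the non-flat case. Take $u_h$ from Theorem \ref{main}, and put
\[
u_h'=1_{K_2}(hD)u_h,\qquad v_h=\chi u_h'\in\GG^s_c(\Omega).
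\]
Then $\|v_h\|\ge1/2$ and $h^dL^*v_h=\chi Pu_h'+h^d[L^*,\chi]u_h'$. The function $u_h'$ is bounded in every semiclassical Sobolev space, and its $L^2$ norm outside $K_1$ is $\OO(\exp(-ch^{-1/\sigma}))$. By interpolation, its derivatives are also exponentially small near $\supp d\chi$. So, for some $c>0$,
\begin{equation}\label{small}
\|L^*v_h\|\le C\exp(-ch^{-1/\sigma}).
\end{equation}

Put $\|w\|_\eta=\|\exp(\eta|D|^{1/\sigma})w\|$. Multiplication by a given $\GG^s_c$ function is bounded in this norm for small $\eta>0$, by Young's inequality and the subadditivity of $|\xi|^{1/\sigma}$. Since the frequencies of $u_h'$ are $\OO(1/h)$,
\begin{equation}\label{large}
\|v_h\|_{2\eta}+\|L^*v_h\|_{2\eta}\le Ch^{-d}\exp(C\eta h^{-1/\sigma}),
\end{equation}
where $C$ is independent of small $\eta$.

Suppose now that $L$ is $\sigma$-solvable. We use H\"ormander's uniform boundedness argument, whose Gevrey version is in \cite{Co}. Let $E$ be the Hilbert space of functions supported in $\supp\chi$ with finite norm $\|\cdot\|_\eta$. It embeds continuously in $\GG^\sigma_c(\Omega)$. For $w\in E$ and a solution of $Lu=w$, we have
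\[
|(w,v_h)|=|(u,L^*v_h)|\le C_w\|L^*v_h\|_\eta.
\]
The Banach--Steinhaus theorem allows us to take $C_w=C_\eta\|w\|_\eta$. Choosing $w=v_h$ gives
\[
\tfrac14\le C_\eta\|v_h\|_\eta\,\|L^*v_h\|^{1/2}\,\|L^*v_h\|_{2\eta}^{1/2}.
\]
For small $\eta$, the right-hand side tends to $0$ with $h$, by \eqref{small} and \eqref{large}. This contradiction proves the theorem. \qed

\section{Optimality: proof of Theorem \ref{sharp}}\label{optimal}

We use the elementary inequality
\begin{equation}\label{elem}
T^N\le s^{sN}N!^s\exp(T^{1/s}),\qquad T>0.
\end{equation}

\subsection{The exponent $1/s$}
Choose $\chi\in C_c^\infty$ equal to $1$ near $\{|p|\le1/2\}$. Let $\mathcal H=|x|^2+|hD|^2$ and $\Pi=1_{[0,\Lambda]}(\mathcal H)$. Fix $\Lambda$ so large that
\[
\|(1-\Pi)\chi^w\|\le\Lambda^{-1}\|\mathcal H\chi^w\|\le1/20.
\]

Let $p'-1\in\mathcal S$, with $|p'-p|\le1/4$. The operator $P'=(p')^w$ is a compact perturbation of the identity, so $P'=U|P'|$ with $U$ unitary. Put
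\[
\theta=\exp(-2h^{-1/s}),\qquad E=1_{[0,\theta]}(|P'|).
\]
Both $P'$ and its adjoint are elliptic on $\supp(1-\chi)$. Hence $(1-\chi^w)E$ and $(1-\chi^w)UE$ are $\OO(h)$. It follows that $B=\Pi UE\Pi$ satisfies $\|B-UE\|\le1/8$ for small $h$. The operator $P'+\theta UE=U(|P'|+\theta E)$ has an inverse of norm at most $1/\theta$. Consequently
\begin{equation}\label{inv}
\|(P'+\theta B+S)^{-1}\|\le2/\theta\quad\text{whenever }\|S\|\le\theta/4.
\end{equation}

The Weyl symbol $r$ of $\theta B$ is a Schwartz function. Its derivatives of order $N$ are the symbols of $h^{-N}$ times $N$-fold commutators of $\theta B$ with the operators $x_j$ and $hD_j$. A product of $N$ of these operators has norm at most $C^N(1+hN)^{N/2}$ on the range of $\Pi$. This range has dimension $\OO(h^{-n})$, and a Weyl symbol is bounded by $2^n$ times the trace norm. With \eqref{elem}, we get
\[
|\partial^\alpha r|\le\theta h^{-n}C^{1+N}(h^{-1}+N)^N\le h^{-n}\exp(-h^{-1/s})\,C_1^{1+N}N!^s,\qquad N=|\alpha|,
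\]
with $C_1$ independent of $p'$.

Apply this construction successively at $h=h_j$, with $p'=p+r_1+\dots+r_{j-1}$, to obtain $r_j$. If $h_j$ decreases fast enough, then $\sum r_j$ converges in $\GG^s_b$ and is as small as desired. We can also arrange that $\sum_{i>j}r_i^w$ has norm at most $\theta/4$ at $h=h_j$. By \eqref{inv}, the symbol $\tilde p=p+\sum r_j$ proves (i).

\subsection{Failure of the endpoint for flat sign changes}
We use variables $(t,x)\in\RR^2$, with dual variables $(\tau,\xi)$. The symbol will be
\[
p=\Theta(\tau)-if(t),
\]
where $\Theta\in\GG^s_b$ is real and $\Theta(\tau)=\tau$ for $|\tau|\le1$, and where $f(-1)<0<f(1)$. It violates $(\overline\Psi)$ along $\Gamma=\{|t|\le1,\ x=\tau=\xi=0\}$. Take $K_1=[-2,2]\times[-1,1]$ and $K_2=[-1,1]^2$.

Fix $1<s'<s$. Let $\mathcal F$ be the class of real functions in $\GG^{s'}_b(\RR)$ with the following properties. They are constant and negative for $t\le-1$, and constant and positive for $t\ge1$. Their zero set is a finite union of disjoint nondegenerate compact intervals, across each of which they change sign. Call such an interval a \emph{well} if the change is from $-$ to $+$, and a \emph{hill} otherwise.

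\textbf{Step 1: the functions $f_N$.} Start with any $f_0\in\mathcal F$. Given $f_{N-1}$, put $r=1/N$. Inside each zero interval of $f_{N-1}$, choose a cluster of $2N+1$ disjoint intervals, the cluster having diameter at most $r$. Let $g_N\in\mathcal F$ vanish exactly on these new intervals. It has the same sign as $f_{N-1}$ wherever $f_{N-1}\neq0$. So $f_N=f_{N-1}+\eps_Ng_N\in\mathcal F$ for every $\eps_N>0$. Each cluster contains $N$ wells and $N+1$ hills, or $N+1$ wells and $N$ hills.

\textbf{Step 2: a short-range coupling.} For each cluster we define a matrix of operators
\[
B:\bigoplus_{\rm wells}L^2(\RR_x)\to\bigoplus_{\rm hills}L^2(\RR_x),\qquad\|B\mathbf c\|\ge\|1_{[-1,1]}\mathbf c\|.
\]
If there are more hills, take an inclusion. Otherwise, cover $[-1,1]$ by $N$ intervals $(x_l,x_l+3r)$, $1\le l\le N$. Choose real $\chi_l,\alpha_l,\beta_l\in\GG_b^{s'}$ supported in $[x_l,x_l+3r]$, $(-\infty,x_l+3r]$ and $[x_l,\infty)$ respectively. We require $\alpha_l^2+\beta_l^2\ge1$ everywhere and $\sum\chi_l^2\ge1$ on $[-1,1]$. Let $T_a$ denote translation to the right by $a$, and set
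\[
(B\mathbf c)_l=\alpha_lc_l+T_{3r}(\chi_lc_0)+T_{6r}(\beta_lc_l),\qquad\mathbf c=(c_0,\dots,c_N).
\]
The three terms have essentially disjoint supports, which gives the required inequality.

Denote the zero intervals of $f_N$ by $J_i$ and their midpoints by $t_i$. Choose $w\in\GG^{s'}_c$ with $\int w=1$ and $t_i+\supp w\subset J_i$ for all $i$. Summing over wells $i$ and hills $i'$ in the same cluster, put
\[
A=\sum T^{(t)}_{t_{i'}-t_i}\,w(t-t_i)\,B_{i'i},\qquad\theta=\exp\big(-2(r/h)^{1/s}\big).
\]
The Weyl symbol of $A$ is a finite sum of terms $e^{ia\cdot(\tau,\xi)/h}b(t,x)$, with $|a|\le7r$ and $b\in\GG^{s'}_b$. Since $s'<s$, we have $|\partial^\alpha b|\le C_N|\alpha|!^s$. By \eqref{elem}, once $h$ is small depending on $N$, the symbol of $h^{-1}\theta A$ satisfies a $\GG^s_b$ bound independent of $N$.

\textbf{Step 3: absence of quasimodes.} Let $P_N=hD_t-if_N$. We claim that, for fixed $N$ and small $h$, no unit vector $u$ satisfies
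\begin{equation}\label{none}
\|(P_N+\theta A)u\|\le h\theta,\qquad\|1_{|x|>1}u\|\le1/2.
\end{equation}
Suppose otherwise along a sequence $h\to0$. Then $\|P_Nu\|=\OO(\theta)$. The midpoints of the hills divide the line into intervals, each containing one well $J_i$. On such an interval, $W_i(t)=\int_{t_i}^tf_N$ vanishes on $J_i$, is positive elsewhere, and increases away from $J_i$. Duhamel's formula from $t_i$ gives, on this interval,
\[
u=e^{-W_i/h}c_i(x)+\OO_{L^2}(\theta/h),\qquad c_i=u(t_i,\cdot).
\]
Hence the $c_i$ are bounded in $L^2$, and $u=\sum1_{J_i}c_i+o(1)$.

For a hill $J_{i'}$, let $e_{i'}$ be $\exp(h^{-1}\int_{t_{i'}}^tf_N)$ multiplied by a cutoff to a small neighborhood of $J_{i'}$. Then $e_{i'}\to1_{J_{i'}}$ in $L^2(\RR)$, and $P_N^*e_{i'}=\OO(e^{-c/h})$. Pair $(P_N+\theta A)u$ with $e_{i'}$ in the variable $t$, and divide by $\theta$. This gives $(B\mathbf c)_{i'}=o(1)$ for every hill. So $1_{|x|\le1}u=o(1)$, contradicting \eqref{none}.

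\textbf{Step 4: conclusion.} Choose $\eps_N$ and then $h_N$ inductively, with $h_N$ decreasing to $0$. We take $h_N$ so small that Steps 2 and 3 apply and $e^{-1/h}\le h\theta/4$ at $h=h_N$. We take the $\eps_N$ so small that $f=\lim f_N$ exists in $\GG^s_b$ and $|f-f_N|\le e^{-1/h_N}$. Let $p_1$ be the symbol of $h^{-1}\theta A$ at $h=h_N$, and $0$ for other $h$.

Suppose that a unit vector satisfies $\EE(u)\le\exp(-ch_N^{-1/s})$, with $c$ fixed and $N$ large. Since $2r^{1/s}\to0$, the normalization of $1_{K_2}(hD)u$ then satisfies \eqref{none}. This is impossible, and (ii) follows. \qed

\end{document}
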